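\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2.}\ }
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Ambient manifolds for leaves of minimal foliations]{The closed $3$-manifolds in which every noncompact surface is a leaf of a minimal foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

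\begin{abstract}
We determine the closed oriented $3$-manifolds that admit a cooriented minimal foliation in which every noncompact oriented surface is a leaf. They are those that admit a minimal foliation which is neither Anosov nor linear. Any such foliation can be approximated by minimal foliations containing all surfaces, and also by minimal foliations whose leaves other than planes and cylinders form any prescribed countable list. On the other hand, a generic minimal foliation has only planes and cylinders as leaves. The results apply to every closed hyperbolic $3$-manifold with positive first Betti number and to flat circle bundles of every nonmaximal Euler number. The foliations have smooth leaves and are transversely $C^0$.
\end{abstract}

\maketitle

\section*{Introduction}

Cantwell and Conlon \cite{CC} proved that every noncompact surface is a leaf of some foliation of a closed $3$-manifold. The problem is harder for minimal foliations, where all leaves must be dense. \'Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} constructed a minimal lamination containing all noncompact oriented surfaces, and others whose nonsimply connected leaves form a prescribed countable list. These laminations do not embed in $3$-manifolds. Gusm\~ao and Meni\~no Cot\'on \cite{GM} realized any countable family of surfaces in a minimal $C^0$ foliation of a suitable Seifert manifold. In \cite{GM2} they gave smooth examples for surfaces without isolated planar ends. Both constructions glue two blocks along an incompressible torus, so the ambient manifold is chosen to suit the method and is never hyperbolic.

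It is asked in \cite[Section 5]{GM} what happens when the closed $3$-manifold is given in advance: can all surfaces be realized in it, and if not, what are the obstructions? Two classical families of minimal foliations have only planes and cylinders as leaves. We call a minimal foliation \emph{Anosov} if it is homeomorphic to the weak stable foliation of an Anosov flow. We call it \emph{linear} if it is homeomorphic to the foliation defined by a nonsingular closed $1$-form on a torus bundle over the circle. On some manifolds, such as the torus bundles, no richer minimal foliation exists. Our main result is that this is the only obstruction. All foliations in this paper are cooriented.

\begin{thmA}\label{t:manifolds}
For a closed connected oriented $3$-manifold $M$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $M$ has a minimal foliation that is neither Anosov nor linear.
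\item $M$ has a minimal foliation with a leaf that is neither a plane nor a cylinder.
\item $M$ has a minimal foliation in which every noncompact oriented surface is homeomorphic to a leaf.
\item For every finite or countable list $(S_i)$ of noncompact oriented surfaces, none of them a plane or a cylinder, $M$ has a minimal foliation whose leaves other than planes and cylinders form a list $(L_i)$ with $L_i$ homeomorphic to $S_i$.
\end{enumerate}
\end{thmA}

Each of (c) and (d) implies (b), and (b) implies (a). The converses follow from a local statement. The topology on the space of foliations is defined in Section~\ref{s:shears}. It is at least as fine as uniform convergence of tangent planes.

\begin{thmA}\label{t:approx}
Let $\FF$ be a minimal foliation of a closed connected oriented $3$-manifold that is neither Anosov nor linear. Then $\FF$ is a limit of foliations as in {\rm(c)}. For every list $(S_i)$, it is also a limit of foliations as in {\rm(d)}.
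\end{thmA}

The list may be empty, and that case is the typical one.

\begin{thmA}\label{t:generic}
On any closed connected oriented $3$-manifold, the minimal foliations whose leaves are all planes or cylinders form a dense $G_\delta$ subset of the space of minimal foliations.
\end{thmA}

Condition (a) can be verified in large classes of manifolds.

\begin{corA}\label{c:examples}
\begin{enumerate}[\rm(1)]
\item The conditions of Theorem~\ref{t:manifolds} hold if $M$ is irreducible, contains no incompressible torus and has positive first Betti number. In particular they hold for every closed oriented hyperbolic $3$-manifold with positive first Betti number.
\item Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ and let $e\in\Z$. There is a minimal orientation preserving action of $\pi_1(\Sigma)$ on the circle, with Euler number $e$, whose suspension satisfies {\rm(c)} if and only if $|e|<2g-2$. For these values of $e$, every list in {\rm(d)} is also realized by a suspension.
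\end{enumerate}
\end{corA}

These results answer the second, third and fourth questions of \cite[Section 5]{GM} for cooriented foliations. The first question there concerns transverse smoothness, and we do not address it. Theorem~\ref{t:approx} also shows that a minimal foliation which is homeomorphic to all nearby minimal foliations is Anosov or linear. The closest earlier statement of this kind is the theorem of Mann and Wolff \cite{MW} that rigid actions of surface groups on the circle are geometric.

We now outline the proof. In a general manifold there is no torus along which to cut and reglue. We use instead a thin infinite strip, transverse to the leaves, whose two ends spiral onto a closed curve $c$ with contracting holonomy. The foliation can be reglued along the strip by any homeomorphism of an interval (Section~\ref{s:shears}). The strip cuts the leaf of $c$ along infinitely many lines. In Section~\ref{s:closing} we show that a regluing produces a minimal foliation with a handle of trivial holonomy, unless all these lines separate and have $c$ on the same side. In Section~\ref{s:rigid} we suppose that every strip behaves in this exceptional way. The direction towards $c$ then extends to a continuous vector field on $M$, and its flow is Anosov. Once handles are available, a transversality argument removes all unwanted loops (Section~\ref{s:generic}). The prescribed surfaces are then grown by alternating the two operations (Section~\ref{s:realizing}).

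Several ingredients have earlier sources. The spirals are Thurston's markers, and Lemma~\ref{l:dense} is a case of the leaf pocket theorem of \cite{CD}. Contracting annuli are used to extend laminations in \cite{Li}. Anosov-like flows are obtained from a distinguished ideal point in each leaf in the work of Calegari \cite{Cal00} and Fenley \cite{Fen} on $\R$-covered foliations. Keeping a prescribed piece of a leaf while a Baire argument destroys its other loops is the method of predefined stabilizers of \cite{GM}. The tree of surfaces used for (c) follows \cite{ABMP}.

\section{Spirals and shears}\label{s:shears}

\subsection{The space of foliations}
Throughout, $M$ is a closed connected oriented $3$-manifold. Foliations are of class $C^{\infty,0}$: the leaves are smooth, and their jets of every order vary continuously in $M$. Every topological foliation is isotopic to one of this class \cite{Cal01,KR}. The leaves of a minimal foliation are $\pi_1$-injective by Novikov's theorem, which holds in this regularity \cite{Sol}.

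Fix a Riemannian metric on $M$ and a smooth flow $\phi$ transverse to the foliation under study. The orbits of $\phi$ are called \emph{vertical}, and heights are measured by the time of the flow. Let $\Fol$ be the set of foliations positively transverse to $\phi$. In a finite family of charts where $\phi$ is vertical, the plaques are graphs of functions $z\mapsto u(z,t)$ with $u(0,t)=t$. We give $\Fol$ the topology of uniform convergence of these functions and of each of their derivatives in $z$. A limit of such functions defines a foliation if it is still strictly increasing in $t$, which is a countable intersection of open conditions. Hence $\Fol$ is a Polish space.

Subsets of a leaf carry the leaf topology, and \emph{unbounded} means not relatively compact. A compact subset of a finite union of leaves has an embedded vertical neighborhood. Its paths lift vertically to nearby leaves of nearby foliations, and the lifts depend continuously on the foliation. Since $M$ is compact, it follows that for an open vertical segment $I$ the condition ``every leaf meets $I$'' is open. In particular, the minimal foliations form a $G_\delta$ subset of $\Fol$.

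\subsection{Drains}

\begin{defn}
Let $c$ be a simple closed curve in a leaf. A \emph{drain} with \emph{core} $c$ is an embedded vertical annulus $A$, with $c$ as a boundary component, whose holonomy $f$ on a vertical base segment $[0,\varepsilon]$ satisfies $f(t)<t$ for $t>0$. Here $c$ is suitably oriented. A \emph{spiral} is a ray of a leaf of $A\setminus c$ that winds towards $c$. A \emph{tame line} is a smoothly embedded line in a leaf, disjoint from $c$, whose two ends are spirals.
\end{defn}

We always picture $A$ above $c$, the other case being symmetric. A tame line is properly embedded in its leaf.

\begin{lemma}\label{l:drains}
\begin{enumerate}[\rm(1)]
\item If a loop in a leaf has nontrivial holonomy, then each of its neighborhoods in $M$ contains a drain.
\item Let $Y$ be an unbounded component of the complement of a compact set $C$ in a leaf. If the foliation is minimal, then $Y$ is dense in $M$. If $A$ is a drain and every leaf meets $A\setminus c$, then $Y$ contains infinitely many disjoint spirals.
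\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fundamental group of a neighborhood of the loop in its leaf is generated by simple loops. The holonomy of one of them moves points $t$ arbitrarily close to $0$. Among its fixed points between $0$ and $t$, the one nearest to $t$ gives the core of a drain.

(2) The limits in $M$ of sequences that go to infinity in $Y$ form a nonempty closed saturated set. This proves the first assertion. In the second case, that set contains a spiral, and hence points $y>0$ of the base segment arbitrarily close to $0$. Then $Y$ contains infinitely many points of the base segment near $y$. These are the origins of disjoint spirals, which avoid $C$ if $y$ is small.
\end{proof}

\subsection{Shears}
Let $\lambda$ be a tame line, or a simple closed curve with trivial holonomy. Coorient it in its leaf, and call its sides positive and negative. Let $J$ be a small open vertical interval through a point of $\lambda$, which has height $0$. For $t\in J$ the curve $\lambda$ lifts to a curve $\lambda_t$ of the same kind, and the curves $\lambda_t$ are disjoint.

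For a tame line this needs a word at the ends. Follow the two spirals until they are lower than the rest of $\lambda$ and lie in the interior of one fundamental domain of $f$. The interval $J$ arrives there as two disjoint small intervals $J_1,J_2$. The intervals $f^n(J_i)$, $n\geq0$, are pairwise disjoint and their lengths tend to $0$.

We call $T=\bigcup_{t\in J}\lambda_t$ a \emph{strip}. For a tame line, its closure is obtained by adding $c$ and the two lines at the endpoints of $J$. In each leaf the lines $\lambda_t$ form a locally finite family.

Take a collar $\lambda\times[-1,0]$ on the negative side of $\lambda$, lifted along the two spirals from collars of $c$. Its lift to the level $t$ is the graph of a height function $v_t$. Let $\chi:[-1,0]\to[0,1]$ be smooth, equal to $0$ near $-1$ and to $1$ near $0$. Given a compactly supported homeomorphism $h$ of $J$, replace the graph of $v_t$ by the graph of
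\[
\chi\,v_t+(1-\chi)\,v_{h(t)} .
\]
These functions still increase with $t$. As the collars approach $c$, the differences $v_t-v_{h(t)}$ tend to $0$ with all their leafwise derivatives. We therefore obtain a foliation $\FF_h\in\Fol$, called a \emph{shear} of $\FF$. The following properties are read off from the construction.

\begin{enumerate}[(S1)]
\item The leaves of $\FF_h$ are obtained by cutting those of $\FF$ along $T$ and gluing the positive side of $\lambda_t$ to the negative side of $\lambda_{h(t)}$.
\item Nothing changes outside the lifted collars, on the levels fixed by $h$, or on the part of $A$ near $c$. If the collar is narrow and $J$ is small, the lifted collars lie in any prescribed neighborhood of the closure of $\lambda$.
\item $\FF_h\to\FF$ as $h$ tends uniformly to the identity. In particular this happens, uniformly in $h$, as $J$ shrinks.
\item After slightly shrinking $J$, the strip of a tame line persists for all foliations near $\FF$ for which $A$ is still a drain. So do finite families of disjoint strips.
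\end{enumerate}
For (S4), observe that disjointness only has to be checked on a compact part of the strips and in one fundamental domain of $f$.

\subsection{Handles}

\begin{defn}
A \emph{handle} is a one-holed torus in a leaf. We denote by $\cH$ the set of minimal foliations that contain a handle with trivial holonomy.
\end{defn}

Such a handle lifts to all nearby leaves. So for a foliation in $\cH$, every set $Y$ as in Lemma~\ref{l:drains} contains infinitely many disjoint handles with trivial holonomy. Fix an irrational number $\theta\in(0,1)$.

\begin{lemma}\label{l:translations}
There is a constant $R_0$ with the following property. Let $a\vee b$ be a figure eight in a leaf of a foliation $\GG$. Let $f,g$ be the holonomies of $a,b$ on a vertical segment $[0,\varepsilon]$, so short that the lifts stay in an embedded vertical neighborhood of $a\vee b$. Suppose that $f(t)<t$ for $t>0$ and that every leaf meets $(0,\varepsilon)$. Choose a coordinate $u$ on $(0,\varepsilon)$ in which $f(u)=u-1$, and suppose that $g(u)=u+\theta$ on an interval of length $R_0$. Then $\GG$ is minimal. If $a\vee b$ is a spine of a pair of pants $P$, then $\GG\in\cH$.
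\end{lemma}

\begin{proof}
By iterating $f$ or its inverse, every leaf reaches the given interval. It is dense there because $\theta$ is irrational. So every leaf accumulates on every other leaf.

Let $\widetilde P$ be the universal abelian cover of $P$. It has one end, is not simply connected, and has no compact boundary component. If it were planar, an essential simple closed curve would bound a compact planar surface with no other boundary, that is, a disk. Hence $\widetilde P$ contains a handle. Its deck group $\Z^2$ acts freely on $\R$ by the translations $-1$ and $\theta$. For $R_0$ large enough, this handle is therefore reproduced in the leaves of $\GG$ at all levels near the middle of the interval.
\end{proof}

\section{A closing lemma}\label{s:closing}

In this section $\FF$ is minimal and $A$ is a drain whose core $c$ lies in a leaf $L$. Choose an unbounded component $\widehat L$ of $L\setminus c$ and a side of $c$ that lies in $\widehat L$. A \emph{root} is a curve parallel and very close to $c$ on that side.

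\begin{defn}
A tame line $\lambda$, in any leaf, is \emph{polarized} if the following holds for some interval $J$ and one of the two coorientations. Every line $\lambda_t$, $t\in J$, that lies in $\widehat L$ separates $\widehat L$ and has the root on its positive side.
\end{defn}

\begin{prop}\label{p:closing}
If a tame line $\lambda$ is not polarized, then there are shears $\FF_h\in\cH$ along $\lambda$ with $J$ arbitrarily small.
\end{prop}

\begin{proof}
Choose an annulus $N\subset L$ around $c$, disjoint from $\lambda$, with a root $c^+$ as a boundary component. A thin vertical annulus $A^+$ above $c^+$ is a drain. We take $J$ small, with its endpoints outside $L$. We may assume that a thin vertical neighborhood of $N$ meets $T$ only inside $A$, and that the collars of the strip avoid $A^+$. By (S3) we may also assume that every leaf of every $\FF_h$ meets $A^+\setminus c^+$.

Call the components of $\widehat L\setminus T$ \emph{regions}, and let $R$ be the region containing $c^+$. Since $\widehat L$ is dense, $R$ is adjacent to some line $\lambda_{t_1}$. Coorient the strip so that $R$ lies on the positive side of this line.

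\proofpart{1}{A second boundary line}
The two ends of $\lambda_{t_1}$ run along $A$ in the same direction. The leaves are oriented, so the positive side of $\lambda_{t_1}$ faces $A^+$ along one of these ends. Therefore $R$ contains the parallel spiral of $A^+$, and hence points at arbitrarily small positive heights above $c^+$.

Join $c^+$ to $\lambda_{t_1}$ by a path in $R$. Except at its endpoint, this path avoids the closure of $T$. Lift it, starting from one of the points just found. The lift lies in $R$ and ends on the positive side of a line $\lambda_{t_2}$ with $t_2\neq t_1$. Rename the two levels so that $t_1<t_2$.

\proofpart{2}{Two alternatives}
We claim that one of the following holds.
\begin{enumerate}[(i)]
\item $R$ is adjacent to the negative side of a line $\lambda_s$.
\item Another region is adjacent to the negative sides of two lines $\lambda_{s_1},\lambda_{s_2}$, with $s_1<s_2$.
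\end{enumerate}
Consider the connected graph whose vertices are the regions and whose edges are the lines in $\widehat L$, directed from the positive to the negative side. If (i) and (ii) fail, then no edge enters $R$ and at most one edge enters any other vertex. By induction on its length, a reduced edge path starting at $R$ then follows the direction of all its edges, and so it never returns to $R$. The graph is thus a tree directed away from $R$. This says that $\lambda$ is polarized, contrary to the hypothesis.

\proofpart{3}{The shear}
Choose $h_0$ with $h_0(t_1)=s$ in case (i), and with $h_0(t_j)=s_j$ for $j=1,2$ in case (ii). By (S1), the leaf of $\FF_{h_0}$ through $c^+$ contains an embedded arc with both endpoints on $c^+$, on the side away from $c$. The arc avoids $c$, and it crosses the strip once, or twice at different levels. A neighborhood of the union of $c^+$ and this arc is a pair of pants. It has a spine $a\vee b$, where $a=c^+$ and $b$ follows the arc.

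Now change $h_0$ to a homeomorphism $h$, only on a tiny interval just above the level of one crossing. The holonomy of $a$ does not change. Near $0$, the holonomy of $b$ is $g_2\circ h^{\pm1}\circ g_1$, where $g_1$ and $g_2$ do not depend on this change. So we can prescribe it on any compact interval of sufficiently small positive heights. We choose it as in Lemma~\ref{l:translations}, and get $\FF_h\in\cH$.
\end{proof}

\section{The rigid foliations}\label{s:rigid}

\begin{thm}\label{t:rigid}
A minimal foliation that is not in the closure of $\cH$ is linear or Anosov.
\end{thm}

The proof takes up this section. Let $\FF$ be such a foliation.

Suppose first that $\FF$ has no holonomy. Then it is homeomorphic to a foliation defined by a nonsingular closed $1$-form \cite[Chapter VIII]{HH}. It follows that $M$ fibers over the circle and that the leaves are regular covers of the fiber with deck group $\Z^k$, $k\geq1$ \cite{Tis}. If the fiber has genus at least $2$, such a cover contains a handle. For $k=1$ one sees this by cutting along a nonseparating curve. For $k\geq2$ the cover has one end and is not simply connected, so it is not planar. Since $\FF\notin\cH$, the fiber is a torus and $\FF$ is linear.

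From now on $\FF$ has nontrivial holonomy. A transverse invariant measure would have full support and no atoms, and would force the holonomy to be trivial. So there is none, and Candel's theorem \cite{Can} gives a leafwise hyperbolic metric whose leafwise jets are continuous. We use this metric in the rest of the section. The injectivity radius of the leaves is bounded below, so they have no cusps.

By Lemma~\ref{l:drains} there is a drain $A$. Its core $c$ is essential, and we may take it to be a simple closed geodesic of its leaf $L$. By Proposition~\ref{p:closing} and (S3), \emph{every tame line is polarized}, for every choice of $\widehat L$.

\subsection{Endpoints of spirals}
The geodesic curvature of a spiral tends to $0$ with its height. So a spiral, lifted to the universal cover $\widetilde L'$ of its leaf, is asymptotic to a geodesic ray and has an endpoint in $\partial\widetilde L'$.

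\begin{lemma}\label{l:dense}
For every leaf $L'$, the endpoints of lifted spirals are dense in $\partial\widetilde L'$.
\end{lemma}

\begin{proof}
The annulus $A$ is compact, embedded and transverse to $\FF$. So, after making it thinner, there is $\sigma>0$ such that two lifted spirals that come within distance $\sigma$ are nested. Making $A$ thinner again, we may assume that each lifted spiral stays within $\sigma/4$ of the geodesic ray with the same origin and endpoint.

By minimality, lifted spirals pass within bounded distance of every point. A nested family stays near a single geodesic. Hence every ball of some fixed radius meets two spirals that are not nested. Their endpoints are seen from the center of the ball under an angle at least $\alpha$, for some uniform $\alpha>0$, since otherwise the spirals would come within distance $\sigma$. Given an arc of $\partial\widetilde L'$, there are points from which the complementary arc is seen under an angle less than $\alpha$. So the given arc contains an endpoint.
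\end{proof}

\subsection{A point at infinity in each leaf}

\begin{lemma}\label{l:finite}
The leaf $L$ has finite type.
\end{lemma}

\begin{proof}
Suppose that an unbounded component $\widehat L$ of $L\setminus c$ has positive genus or contains two ends of $L$. Then it contains a simple closed curve $\gamma$ that is nonseparating in $\widehat L$ or separates two ends. By Lemma~\ref{l:drains}, each side of $\gamma$ can be joined to a spiral in $\widehat L\setminus\gamma$. This gives a tame line in $\widehat L$ that crosses $\gamma$ exactly once. It does not separate $\widehat L$, so it is not polarized, a contradiction.
\end{proof}

Let $C$ be the closed $1$-neighborhood of the convex core of $L$. It is compact, it contains $c$ in its interior, and the components of $L\setminus C$ are funnels. Choose $\widehat L$ and a funnel $F\subset\widehat L$.

A vector field tangent to the leaves will be called \emph{radial} if it has unit length and its lift to the universal cover of each leaf points towards a single ideal point.

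\begin{lemma}\label{l:field}
There is a continuous radial vector field on $M\setminus L$.
\end{lemma}

\begin{proof}
For $y\in F$, let $v(y)$ be the initial unit vector of the shortest geodesic from $y$ to $C$. Let $x$ be a point of a leaf $L'\neq L$. Consider all limits of vectors $v(y_n)$, where $y_n\in F$ and $y_n\to x$ in $M$. Such sequences exist because $F$ is dense, and they go to infinity in $F$. After the choice of a lift $\widetilde x$, these limits point to a nonempty closed set $\Xi\subset\partial\widetilde L'$.

The set $\Xi$ does not depend on $\widetilde x\in\widetilde L'$. Indeed, shortest geodesics to $C$ that start at bounded distance from each other, far out in $F$, remain at bounded distance, and so their limits are asymptotic. In particular $\Xi$ is invariant under $\pi_1(L')$. We will show that $\Xi$ is a single point. Then $X(x)=\lim_{y\to x}v(y)$ exists for all $x\notin L$, and $X$ is continuous and radial.

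Suppose that $\Xi$ has at least two points. We claim that some tame line $\lambda\subset L'$ has a lift $\widetilde\lambda$ whose endpoints strictly separate two points of $\Xi$. If $L'$ is a plane, use Lemma~\ref{l:dense} to choose two spirals, and join them by an arc. Otherwise $L'$ contains a simple closed geodesic $\gamma$ that is nonseparating or separates two ends. The closed invariant set $\Xi$ has at least two points, so it contains both endpoints of an axis of $\gamma$. By Lemma~\ref{l:drains} there is a tame line that crosses $\gamma$ exactly once. Its ends accumulate on $c$, which is in another leaf, so they are not asymptotic to $\gamma$. This proves the claim.

Coorient $\lambda$ according to its polarization. One of the two separated points, say $\zeta$, lies on the negative side of $\widetilde\lambda$. Choose points $y_n\in F$ converging to a point of $\lambda$, such that $v(y_n)$ converges to the direction of $\zeta$. Moving them slightly along their plaques, we may assume that $y_n\in\lambda_{t_n}$ with $t_n\to0$.

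For small $t$ the line $\lambda_t$ avoids $C$. This is because a compact part of $\lambda$ is disjoint from $L$, and its ends lie at small positive heights above $c\subset C$. Hence $\lambda_{t_n}$ lies in the funnel $F$, and cuts off a half-plane $\Delta_n\subset F$. The root lies in $C$, so $\Delta_n$ is the negative side of $\lambda_{t_n}$.

The ends of the lifts $\widetilde\lambda_{t_n}$ stay uniformly close to geodesic rays, whose directions converge to those of the ends of $\widetilde\lambda$. So there is a time $\tau$ such that, for large $n$, the geodesic ray in the direction $v(y_n)$ stays on the negative side of $\widetilde\lambda_{t_n}$ after time $\tau$. That side is a lift of $\Delta_n$, and contains no point over $C$. But the ray reaches $C$ at time $d(y_n,C)$, which tends to infinity. This is a contradiction.
\end{proof}

To remove the exceptional leaf $L$ we need a second drain.

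\begin{lemma}\label{l:second}
There is a drain whose core is not in $L$.
\end{lemma}

\begin{proof}
In each funnel choose a properly embedded ray that starts on $C$ and ends in a spiral of $A$. Let $Z$ be the union of $C$ and these rays. It is closed in $M$, and the components of $L\setminus Z$ are simply connected. Take a root $c^+$ in the interior of $C$, and a drain $A^+$ above it so thin that $A^+\cap Z=c^+$. Let $f$ be the holonomy of $A^+$ on its base segment $[0,\varepsilon]$.

Since $\widehat L$ is dense, it contains a path $q$ from the point $0$ of this segment to a point of $(0,\varepsilon)$. The path avoids $c$, so near $q$ the set $Z$ is contained in a compact subset of $L$. Hence there is $\eta>0$ such that the lifts of $q$ starting in $(0,\eta]$ avoid $Z$, and such that the holonomy $g$ of $q$ maps $[0,\eta]$ into $(0,\varepsilon)$.

For large $n$, the map $f^n\circ g$ sends $[0,\eta]$ into $(0,\eta)$. Its largest fixed point gives a loop in $M\setminus Z$ with nontrivial holonomy. By Lemma~\ref{l:drains} there is a drain in $M\setminus Z$. Its core is essential in its leaf, so it does not lie in $L\setminus Z$.
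\end{proof}

\begin{prop}\label{p:radial}
There is a continuous radial vector field $X$ on $M$.
\end{prop}

\begin{proof}
The preceding arguments apply to both drains. They give continuous radial fields $X_i$ on $M\setminus L_i$, $i=1,2$, where $L_1\neq L_2$. Suppose that they differ on a third leaf $L'$. They are then opposite along the geodesic of $\widetilde L'$ joining their ideal points. By continuity they make an obtuse angle on $U\setminus(L_1\cup L_2)$, for some nonempty open set $U\subset M$. By minimality, every point of $\widetilde L'$ is within bounded distance of a point over $U$. But the angle is obtuse only within bounded distance of that geodesic, which is absurd.

So $X_1=X_2$ on the dense set $M\setminus(L_1\cup L_2)$. This common field has a limit at every point of $M$, and its continuous extension agrees with $X_i$ on $M\setminus L_i$.
\end{proof}

\subsection{The flow is Anosov}
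Let $\psi$ be the flow of $X$. It is continuous. In the universal cover of each leaf, its orbits are the geodesics that end at the distinguished ideal point.

By Lemma~\ref{l:dense}, some lifted spiral of $A$ does not end at the distinguished point. The angle between this spiral and $X$ tends to $\pi$. By continuity, $c$ is a periodic orbit of $\psi$, traversed in the direction in which the holonomy of $A$ expands. Thus there is $\varepsilon_0>0$ such that every vertical neighborhood of a point of $c$, carried forward along $c$, eventually reaches length $\varepsilon_0$.

\begin{lemma}\label{l:expansion}
There is $\varepsilon>0$ with the following property. No nondegenerate vertical segment $I$ with an endpoint $x$ has holonomy images of length at most $\varepsilon$ along the whole forward orbit of $x$.
\end{lemma}

\begin{proof}
Suppose that $I$ has such images. The leaf $L$ meets the interior of $I$. Lift the forward orbit of $x$ to a curve $\beta\subset L$ starting there. If $\varepsilon$ is small, $\beta$ has small geodesic curvature and makes a small angle with $X$. So a lift of $\beta$ ends at the distinguished point of $\widetilde L$, and it eventually stays within distance $1$ of a lift of $c$.

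Transport the images of $I$ from $\beta$ to $c$ along paths of length at most $1$. We obtain the forward images of a vertical neighborhood of a point of $c$. If $\varepsilon$ is small, they all have length less than $\varepsilon_0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:rigid}]
Suppose that the orbits of $x$ and $y$ stay very close for all time, after a continuous reparametrization. Slide the orbit of $y$ along plaques until it lies on the verticals through the orbit of $x$. Lemma~\ref{l:expansion} shows that $x$ and $y$ are in the same plaque. Their orbits then lift to geodesics of one hyperbolic plane that stay close for all time, so they coincide. Hence $\psi$ is expansive.

An expansive flow on a closed $3$-manifold that is tangent to a nonsingular continuous vector field and preserves a two-dimensional foliation is a topological Anosov flow. This is \cite[Theorem 5.9]{BFP}, which rests on \cite{IM,Pat}. Orbits in the same leaf of $\FF$ are forward asymptotic, so $\FF$ is the weak stable foliation. It is minimal, so $\psi$ is transitive. By Shannon's theorem \cite{Sha}, a transitive topological Anosov flow is orbit equivalent to a smooth Anosov flow. Thus $\FF$ is Anosov.
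\end{proof}

\section{Generic shears}\label{s:generic}

\subsection{Moves and frames}
A \emph{move} on a compact surface glues an annulus, a pair of pants or a two-holed torus to one of its boundary circles. Every noncompact oriented surface is the increasing union of a sequence that starts with a disk and proceeds by moves and additions of collars \cite{Ric}. If the surface is not a plane or a cylinder, one may start instead with a pair of pants or a one-holed torus.

\begin{lemma}\label{l:moves}
Let $\FF\in\cH$, and let $K$ be a compact subsurface of finitely many leaves whose complementary components in these leaves are unbounded. Any move on $K$ can be performed inside the leaves so as to keep this property.
\end{lemma}

\begin{proof}
The complementary component adjacent to the given circle contains a handle $H$. To glue a two-holed torus, add $H$ and a band joining it to the circle. To glue a pair of pants, add a band from the circle to itself that crosses a nonseparating curve of $H$ once. Neither operation disconnects the complementary component.
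\end{proof}

\begin{defn}
A \emph{frame} consists of two disjoint compact surfaces in $M$, transverse to $\phi$. One is an annulus $N$ with central curve $c$. The other, $S_*$, is a pair of pants or a one-holed torus with a spine $a\vee b$. We also fix disjoint thin vertical annuli $A_c$ and $A_a$ that contain $c$ and $a$ in their interiors.

A \emph{skeleton} is a compact surface $K\subset M$, transverse to $\phi$, all of whose components have boundary. One component is obtained from $N$ by adding collars, and another from $S_*$ by moves and collars. We denote by $\Fol(K)$ the set of foliations in $\Fol$ such that:
\begin{enumerate}[(i)]
\item $K$ is tangent to the leaves;
\item the holonomies of $a$ and $c$ move every nonzero point of the base segments of $A_a$ and $A_c$ strictly towards $0$;
\item every leaf meets each of these two base segments at an interior point of positive height;
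\item in each leaf, all components of the complement of $K$ are unbounded.
\end{enumerate}
\end{defn}

By (ii), the upper halves of $A_a$ and $A_c$ are drains, and by (iii), Lemma~\ref{l:drains} applies to them. Condition (i) is closed, (ii) is a $G_\delta$ condition and (iii) is open. Given these three, (iv) says that each boundary circle of $K$ can be joined, outside $K$, to a spiral of $A_c$ low enough to avoid $K$. This is an open condition. Hence $\Fol(K)$ is a Polish space.

\begin{lemma}\label{l:frame}
Let $\FF\in\cH$. In any two leaves there is a frame $K=N\sqcup S_*$, with $S_*$ of either prescribed type, such that $\FF$ lies in the closure of $\Fol(K)$.
\end{lemma}

\begin{proof}
Choose a handle with trivial holonomy in each leaf, and nonseparating curves $c$ and $a$ in these handles. Let $N$ be an annulus around $c$. Let $S_*$ be the second handle, or a pair of pants obtained by a move from an annulus around $a$.

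Each of $a$ and $c$ is crossed exactly once by a simple closed curve with trivial holonomy. Choose thin strips along these two curves, and then thinner annuli $A_a,A_c$ that meet $K$ only in $a$ and $c$. Shear along the strips by homeomorphisms that fix $0$ and make the holonomies contract the base segments. Then (i) and (ii) hold. These homeomorphisms can be arbitrarily close to the identity. By minimality of $\FF$, every leaf meets the upper half of each base segment, and each boundary circle of $K$ is joined outside $K$ to the upper half of that of $A_c$. Both facts persist, and give (iii) and (iv).
\end{proof}

\subsection{Prescribing the holonomy}
Call $\GG_0\in\Fol(K)$ \emph{separated} if no leaf contains two components of $K$. Let $B$ be a compact connected subsurface of a leaf of such a foliation, with unbounded complementary components. If this leaf contains a component $S$ of $K$, we require $S$ to lie in the interior of $B$.

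By (iv), $B$ is obtained by attaching bands to a collar of $S$, or to a disk if there is no $S$. So $B$ has a spine that is a rose with petals $e_1,\dots,e_r$, of which the first $s$ form a spine of $S$. We put $s=0$ if there is no $S$. We include $c$, or $a$ and $b$, among the petals when they lie in $S$. The petals have disjoint dual arcs in $B$, and the arcs with $i>s$ avoid $S$.

\begin{lemma}\label{l:local}
There are $\delta>0$ and a neighborhood $\cV$ of $\GG_0$ in $\Fol(K)$ with the following property. Let $\GG\in\cV$, and let $g_i:[-\delta,\delta]\to\R$ be its holonomy along $e_i$. Let $g_i'$ be strictly increasing continuous maps, close enough to the $g_i$, such that
\begin{itemize}
\item $g_i'(0)=0$ for $i\leq s$;
\item $|g_i'(t)|<|t|$ for $t\neq0$, if $e_i$ is $a$ or $c$.
\end{itemize}
Then the $g_i'$ are the holonomies of a foliation in $\Fol(K)$, which tends to $\GG$ as the $g'_i$ tend uniformly to the $g_i$.
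\end{lemma}

\begin{proof}
At least one of $a,c$ lies outside the leaf of $B$, and we use the drain above it. We first extend the dual arcs to disjoint tame lines. In each component of the complement of $B$, choose as many disjoint spirals as there are endpoints of arcs on its boundary. Choose an embedded disk that has these endpoints and the origins of the spirals on its boundary, and otherwise avoids $B$ and the spirals. In a disk, two sets of boundary points of the same size can always be matched by disjoint arcs. This gives the lines.

Take thin disjoint strips along these lines. The $i$-th strip meets a vertical neighborhood of the rose only where it crosses $e_i$. It meets $K$ only if $i\leq s$, and then only at level $0$. By (S4), these properties persist for $\GG$ near $\GG_0$.

A shear along the $i$-th strip composes $g_i$ with a conjugate of $h^{\pm1}$, and does not affect the other petals. If $\delta$ is small compared with the strips, we can thus obtain each $g_i'$ with $h$ close to the identity, and with $h(0)=0$ for $i\leq s$. By (S2), $K$ remains tangent. Near the cores, condition (ii) holds by hypothesis or by (S2). Away from the cores it is an open condition, as are (iii) and (iv).
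\end{proof}

\subsection{Good foliations}

\begin{defn}
A foliation in $\Fol(K)$ is \emph{good} if it is minimal, each leaf disjoint from $K$ is a plane or a cylinder, and each other leaf is the union of one component of $K$ and open annuli.
\end{defn}

\begin{prop}\label{p:good}
The good foliations are residual in $\Fol(K)$.
\end{prop}

\begin{proof}
\proofpart{1}{Separation}
If $\GG_0$ is not separated, some leaf contains an embedded arc $\gamma$ joining two components of $K$, with interior disjoint from $K$. Near $\GG_0$, consider the closed set of foliations for which the lift of $\gamma$ that starts on the first component ends on the second.

This set has empty interior. Indeed, for any of its elements, the lifted arc joins two different boundary circles of a complementary component of $K$, so it does not disconnect that component. By Lemma~\ref{l:drains}, some tame line avoids $K$ and crosses the arc exactly once. A small shear along this line with $h(0)\neq0$ stays in $\Fol(K)$ and moves the endpoint off $K$.

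The space of pairs consisting of a foliation and an arc is second countable. So countably many such sets contain all nonseparated foliations. Hence the separated foliations are residual.

\proofpart{2}{Minimality}
Minimality is a $G_\delta$ condition. Given a separated foliation, apply Lemma~\ref{l:local} to a collar of the component containing $S_*$. Change only the holonomy of $b$, on a tiny interval of positive heights, so that Lemma~\ref{l:translations} applies. This shows that minimal foliations are dense in $\Fol(K)$.

\proofpart{3}{Counting cycles}
Fix $B$, $\delta$ and $\cV$ as in Lemma~\ref{l:local}. For $\GG\in\cV$, let $\Gamma(\GG)$ be the graph with vertex set $[-\delta,\delta]$ and an edge labeled $i$ from $x$ to $g_i(x)$ whenever both are vertices. If $B$ contains a component $S$ of $K$, we say that the vertex $0$ is \emph{pinned}, and that its loops with labels $i\leq s$ are \emph{forced}. We claim that for generic $\GG\in\cV$, after deleting the forced loops, each component of $\Gamma(\GG)$ has at most one cycle and the component of a pinned vertex is a tree.

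If this fails, there is a finite connected subgraph without forced loops that has $V$ unpinned vertices and $E>V$ edges. Fix $n$. The set of $\GG$ having such a subgraph, with at most $n$ edges and with vertices at mutual distance at least $1/n$ and, if $0$ is pinned, with unpinned vertices at distance at least $1/n$ from $0$, is closed. We show that its complement is dense.

Approximate each $g_i$ by a smooth map with positive derivative, fixing $0$ if $i\leq s$. For the petal $a$ or $c$, choose a contraction with derivative less than $1$ at $0$. Now add to each $g_i$ a small polynomial $p_i$ of degree at most $n$, with $p_i(0)=0$ for $i\leq s$. By Lemma~\ref{l:local}, all these maps are realized by foliations close to $\GG$.

A subgraph of a given combinatorial type is a solution of $E$ equations
\[
g_i(x)+p_i(x)=x',
\]
one for each edge, whose unknowns are the polynomials and the $V$ unpinned vertices. Edges with the same label have different origins, and these origins are nonzero if $i\leq s$. By interpolation, the equations are independent with respect to the coefficients of the $p_i$. So the solutions form a manifold whose dimension is the number of coefficients plus $V-E$. Its projection to the space of coefficients has measure zero. There are finitely many combinatorial types, and the claim follows.

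\proofpart{4}{The leaves}
Fix $m$, a separated $\GG_0$ and a point $x_0\in M$. Choose $B$ containing the leafwise ball of radius $2m$ around $x_0$. For $(\GG,x)$ near $(\GG_0,x_0)$, the leafwise loops at $x$ of length at most $m$ project vertically to finitely many homotopy classes of loops in $B$. After a change of base point, they are therefore homotopic in their leaf to closed edge paths in one component of $\Gamma(\GG)$.

Suppose that $\GG$ is generic in the sense of Part 3. If the leaf of $x$ avoids $K$, these loops generate a cyclic group. If $x=x_0$ is the vertex of the rose in a component $S$ of $K$, they are homotopic into $S$.

By second countability, countably many of these neighborhoods suffice for all separated foliations, all points and all $m$. Thus, for generic $\GG$, a leaf that avoids $K$ has a locally cyclic free fundamental group, and so is a plane or a cylinder. The fundamental group of any other leaf is generated by that of its component $S$ of $K$. By (iv), the complement of $S$ is then a union of open annuli.
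\end{proof}

A good foliation contains no handles outside the leaves of $K$. The next lemma brings them back without disturbing the skeleton. Let $K'$ denote $K$ with the component containing $c$ removed.

\begin{lemma}\label{l:relative}
Let $\GG\in\Fol(K)$ be good. There is a neighborhood $U$ of $K'$ in $M$ such that $\GG$ is a limit of foliations in $\cH\cap\Fol(K)$ that agree with $\GG$ on $U$.
\end{lemma}

\begin{proof}
Use the drain above $c$, and let $\widehat L$ be one of the two halves of the leaf of $c$. As in Lemma~\ref{l:local}, there is a tame line $\lambda$ in the leaf of $S_*$ that crosses $b$ once and avoids $a$. For some $\eta>0$, the tame lines $\lambda_t$ with $0<t<\eta$ are disjoint from $K$. We claim that one of them is not polarized. Proposition~\ref{p:closing}, together with (S2) and (S3), then gives the result.

Suppose that all are polarized. The levels $t$ with $\lambda_t\subset\widehat L$ are dense in $(0,\eta)$. Each of these lines separates $\widehat L$, and the side containing the root is constant near every point of $(0,\eta)$. So it is constant on $(0,\eta)$, and we call it positive.

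Consider the loop that starts on the negative side of $\lambda$, follows $b$ to the vertex, goes around $a$ and returns the same way. By (ii), its holonomy fixes no small $t>0$. So one of its lifts lies in $\widehat L$ and joins the negative sides of two different lines $\lambda_t,\lambda_{t'}$ without crossing either. Their positive sides are then disjoint, and cannot both contain the root.
\end{proof}

\section{Growing the leaves}\label{s:realizing}

By Theorem~\ref{t:rigid}, it is enough to prove Theorem~\ref{t:approx} for $\FF\in\cH$. Fix a complete metric on $\Fol$. Fix also open vertical segments $I_1,I_2,\dots$ such that every nonempty open subset of $M$ contains one of them.

\begin{defn}
An \emph{$m$-pair} of a foliation $\GG$ is a pair of leafwise loops of length at most $m$, based at the same point $x$, that do not commute in $\pi_1(M,x)$. Let $Y_m(\GG)\subset M$ be the union of all the $m$-pairs.
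\end{defn}

If $\GG_j\to\GG$, then any sequence of $m$-pairs of the $\GG_j$ has a subsequence converging to an $m$-pair of $\GG$, by the Arzel\`a--Ascoli theorem. So $Y_m(\GG)$ is compact, and any neighborhood of it contains $Y_m(\GG')$ for all $\GG'$ near $\GG$. If $\GG$ is minimal, Novikov's theorem shows that a leaf is a plane or a cylinder exactly when it meets no $Y_m(\GG)$. If $\GG\in\Fol(K)$ is good, then every $m$-pair meets $K'$, since it cannot lie in a plane or an annulus.

\subsection{Prescribed lists}

\begin{proof}[Proof of Theorem~\ref{t:approx} for a nonempty list]
Describe $S_1$ by a sequence of moves starting from a pair of pants or a one-holed torus. Describe each other $S_i$ by a sequence of moves starting from a disk. By Lemma~\ref{l:frame} and Proposition~\ref{p:good}, there are a frame $K_1$, with $S_*$ of the type required for $S_1$, and a good $\GG_1\in\Fol(K_1)$ as close to $\FF$ as we wish. Given a good $\GG_n\in\Fol(K_n)$, we perform four steps.

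\begin{enumerate}
\item Add collars to $K_n$, keeping the same name, so that it contains the leafwise $n$-neighborhood of its former self in its interior. This is possible because $\GG_n$ is good. Now $Y_m(\GG_n)$ lies in the interior of $K_n'$ for all $m\leq n$.
\item Choose a closed ball $\cB_n\subset\Fol$ centered at $\GG_n$, of radius less than $1/n$ and contained in $\cB_{n-1}$. We take it so small that, for every $\GG\in\cB_n$, all leaves meet $I_1,\dots,I_n$, and $Y_m(\GG)$ lies within $1/n$ of $Y_m(\GG_n)$ for $m\leq n$.
\item By Lemma~\ref{l:relative}, choose $\GG_n'\in\cH\cap\Fol(K_n)$ very close to $\GG_n$ and equal to it on a fixed neighborhood of $K_n'$. Using Lemma~\ref{l:moves}, perform the next move for each $S_i$ already started. Add a small disk to start $S_{n+1}$, if the list has such a member. This gives a skeleton $K_{n+1}\supset K_n$ with $\GG_n'\in\Fol(K_{n+1})$.
\item Choose a good $\GG_{n+1}\in\Fol(K_{n+1})$ very close to $\GG_n'$, in the interior of $\cB_n$.
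\end{enumerate}

We claim that, if the last two approximations are close enough,
\begin{equation}\label{e:nested}
Y_m(\GG_{n+1})\subset Y_m(\GG_n)\qquad\text{for }m\leq n.
\end{equation}
The $m$-pairs of $\GG_n'$ lie near $Y_m(\GG_n)$, where the foliation was not changed. So they are $m$-pairs of $\GG_n$. Next, take a small neighborhood $W$ of $Y_m(\GG_n)$ that meets $K_{n+1}$ only in the interior of $K_n$. An $m$-pair of $\GG_{n+1}$ lies in $W$. It meets $K_{n+1}$ because $\GG_{n+1}$ is good. It is connected and cannot reach $\partial K_n$, so it lies in $K_n$. Hence it is an $m$-pair of $\GG_n$, which proves \eqref{e:nested}.

Let $\GG_\infty$ be the common point of the balls $\cB_n$. It is minimal, and tangent to every $K_n$. The union of the surfaces built for $S_i$ is homeomorphic to $S_i$. By step (1) it is open and complete, so it is a leaf $L_i$. These leaves are distinct. In the same way, the annuli containing $c$ fill a cylinder.

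Finally, step (2) and \eqref{e:nested} give $Y_m(\GG_\infty)\subset Y_m(\GG_m)\subset K_m'$ for all $m$. So every leaf other than the $L_i$ is a plane or a cylinder.
\end{proof}

\subsection{All surfaces at once}

\begin{proof}[Proof of Theorem~\ref{t:approx} for condition {\rm(c)}]
We follow the same construction and ignore the sets $Y_m$. The first skeleton consists of a frame and one disk. The two components of the frame only receive collars. Each other component $S$ admits finitely many moves, and we will perform all of them, on different copies of $S$.

The copies are made between steps (2) and (3). Apply Lemma~\ref{l:local} to a collar of $S$ and make the holonomy of every petal equal to the identity near $0$. This is an arbitrarily small perturbation. It produces parallel copies of $S$ at all small heights, and we add as many as we need to the skeleton. Condition (iv) still holds, because the paths that join $\partial S$ to spirals lift to the copies. We then return to a good foliation by Proposition~\ref{p:good}, and treat the next component. In step (3) we perform one move on each copy.

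Given a noncompact oriented surface, choose a sequence of moves that builds it from a disk. This selects a component $P_n$ of $K_n$ for each $n$. The surface $P_{n+1}$ is obtained from a vertical graph over $P_n$ by the next move and a collar. So for every $k\geq n$, the surface $P_k$ contains a vertical graph $P_{n,k}$ over $P_n$, tangent to $\GG_k$.

At each stage there are finitely many components. We can therefore make the copies so close that, for all choices of moves, the graphs $P_{n,k}$ stay in a prescribed embedded vertical neighborhood of $P_n$ and converge as $k\to\infty$. We choose that neighborhood and the ball $\cB_n$ so small that the graphs in it that are tangent to a foliation of $\cB_n$ project to $P_n$ by $2$-bi-Lipschitz maps.

The limits $P_{n,\infty}$ are embedded surfaces, tangent to the minimal foliation $\GG_\infty$. They are nested in the way prescribed by the moves. By step (1), the distance in $P_{n,\infty}$ from the initial disk to the boundary is at least $n/2$. So their union is a whole leaf, and it is homeomorphic to the given surface.
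\end{proof}

\subsection{The generic foliation}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
The minimal foliations form a Baire space, and the condition $Y_m=\emptyset$ is open. It holds for Anosov and linear foliations. By Theorem~\ref{t:rigid}, it remains to approximate a given $\FF\in\cH$ by minimal foliations with $Y_m=\emptyset$.

Choose a frame $K$ and a good $\GG\in\Fol(K)$ near $\FF$. Add collars so that $Y_m(\GG)$ lies in the interior of $K'$. As in the proof of \eqref{e:nested}, Lemma~\ref{l:relative} gives $\GG'\in\cH$ near $\GG$ with $Y_m(\GG')\subset K'$.

By Lemma~\ref{l:frame}, there is a new frame $K^*$, lying in leaves of $\GG'$ that avoid $K$, and a sequence of good foliations $\GG_j\in\Fol(K^*)$ converging to $\GG'$. Every $m$-pair of $\GG_j$ meets $K^*$. If such pairs existed for infinitely many $j$, then $\GG'$ would have an $m$-pair meeting $K^*$. This is impossible, so $Y_m(\GG_j)=\emptyset$ for large $j$.
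\end{proof}

This also proves Theorem~\ref{t:approx} for the empty list, and completes the proof of Theorem~\ref{t:manifolds}.

\section{Ambient manifolds}\label{s:ambient}

An Anosov foliation has no essential leafwise loop with trivial holonomy. We use this to verify condition (a).

\begin{proof}[Proof of Corollary~\ref{c:examples}\,{\rm(1)}]
By Gabai's theorem \cite[Theorem 5.5]{Gab}, $M$ has a taut foliation of finite depth. Its compact leaves are incompressible, so they have genus at least $2$. They lie in finitely many foliated interval bundles \cite{BF}. Refilling these bundles with spiraling leaves, we may assume that there are finitely many compact leaves. Every leaf has one of them in its closure.

\proofpart{1}{A contracting curve}
Let $\Sigma$ be a compact leaf. On one side of it, take a short vertical segment $(0,\varepsilon)$ that meets no compact leaf. Among the leaves that meet this segment, choose one of least depth. It meets the segment in a discrete set. This set accumulates at $0$, since the holonomy of $\Sigma$ has no common fixed point in the segment. The holonomy germs act on it by shifts. This defines a nonzero class in $H^1(\Sigma;\Z)$, and a loop on which this class is nonzero has no fixed points near $0$ on that side.

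Choose a nonseparating simple closed curve $c$ on which the classes of both sides are nonzero. Let $\Sigma'$ be the complement of a one-holed torus containing $c$.

\proofpart{2}{A handle with trivial holonomy}
On each side of $\Sigma$, the surface relation can be written $kfk^{-1}=wf$. Here $f$ is the contracting holonomy of $c^{\pm1}$, $k$ is the holonomy of a dual curve, and $w$ is a product of commutators of the holonomies of generators of $\pi_1(\Sigma')$. We solve this equation again after changing $w$, in the spirit of \cite{ABR}.

Modify those generators on a small interval so that they become the identity near $0$. This changes $w$ into a map $w'$, equal to $w$ outside a small interval. Next lower $f$ on a small interval, to get a homeomorphism $f'\leq f$ with $w'f'(t)<t$ for all $t>0$. The contractions $f'$ and $w'f'$ are conjugated by $k$ outside a small interval. The equation $k'f'=w'f'k'$ extends this conjugacy to a homeomorphism $k'$ down to $0$.

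The new maps satisfy the relation, so they define a foliation that differs from the old one only near $\Sigma$. Do this on both sides of every compact leaf. A handle $H\subset\Sigma'$ now has trivial holonomy, and so has a product neighborhood $H\times J$. These boxes can be taken disjoint. Since the maps $f'$ are contractions, every leaf meets the interior of one of them.

\proofpart{3}{Minimality}
In each box, replace the product foliation by the suspension of two commuting homeomorphisms of $J$, conjugate on its interior to rationally independent translations. The foliation on the boundary of the box does not change. Every leaf still meets the interior of some box, and is now dense in that box.

The saturations of the interiors of the boxes are thus open sets that cover $M$, and in each of them every leaf is dense. Two such sets are equal or disjoint. As $M$ is connected, the foliation is minimal. The curves $\partial H\times\{t\}$ are essential and have trivial holonomy, so it is not Anosov. It is not linear because $M$ is not a torus bundle.
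\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}\,{\rm(2)}]
The Milnor--Wood inequality gives $|e|\leq2g-2$. In the case of equality, the leaves of a minimal suspension are planes and cylinders by Ghys's theorem \cite[Th\'eor\`eme 3]{Ghy}, as recalled in \cite{GM}.

Suppose that $|e|<2g-2$. If $e=0$, take an action whose image is generated by an irrational rotation. If $e\neq0$, take a noninjective representation into $\mathrm{PSL}(2,\R)$ with Euler number $e$, which exists by \cite{FW}. It acts minimally. Otherwise its image would be elementary, or discrete and virtually free, and the Euler number would vanish.

In both cases the suspension is minimal, and the kernel gives essential loops with trivial holonomy. The ambient manifold is not a torus bundle. So Theorem~\ref{t:approx} applies. The approximating foliations are transverse to the fibers of the same circle bundle, and hence are suspensions with Euler number $e$.
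\end{proof}

\section{Open questions}

Theorem~\ref{t:manifolds} reduces the realization of surfaces in $M$ to the existence of one minimal foliation outside two known families. Corollary~\ref{c:examples} does not decide this for hyperbolic rational homology spheres.

\begin{quest}
Which hyperbolic rational homology spheres with a cooriented taut foliation satisfy the conditions of Theorem~\ref{t:manifolds}?
\end{quest}

The proof of Proposition~\ref{p:closing} uses the orientation of the leaves, and our shears use a transverse orientation. Nonorientable surfaces are therefore not covered.

\begin{quest}
Does Theorem~\ref{t:manifolds} extend to foliations that are not cooriented? Which closed $3$-manifolds have a minimal foliation containing all noncompact nonorientable surfaces?
\end{quest}

\end{document}
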